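\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\df}[1]{{\bf #1}}

\title[Partially convex free polynomials]{Partially convex free polynomials and bilinear matrix inequalities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{46N10, 26B25 (Primary); 47A63, 52A41 (Secondary)}
\keywords{partial convexity, biconvexity, bilinear matrix inequality, free polynomial, hermitian square}

\begin{document}

\begin{abstract}
The algebraic certificates of Balasubramanian, Hotwani and McCullough for
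$xy$-convex and for partially convex matrix-valued free polynomials are
given a short, self-contained proof. It uses only linear algebra and the
separation of convex sets in finite dimensions.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the two main theorems of Balasubramanian,
Hotwani and McCullough \cite{BHM}, for matrix coefficients of any size and
any finite number of variables. Those theorems build on results for scalar
coefficients in \cite{HHLM} and \cite{JKMMP22}.

A \df{linear matrix inequality (LMI)} asks that a hermitian matrix depending
affinely on some unknowns be positive semidefinite. In a \df{bilinear matrix
inequality (BMI)} the unknowns come in two groups, and the dependence is
affine in each group when the other is held fixed. The theorems of \cite{BHM}
say that, when the unknowns are matrices of arbitrary size, a polynomial with
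the convexity properties of such an inequality is, up to sign, a Schur
complement of one. Precise statements follow some notation.

\subsection{Free polynomials}
Let $\chi=(\chi_1,\dots,\chi_k)$ be freely noncommuting variables. An
$N\times d$ \df{polynomial} is a finite sum $F=\sum_w F_w w$ over words $w$
in $\chi$, with complex $N\times d$ matrices $F_w$. The word $w$ \df{occurs}
in $F$ if $F_w\ne0$. Write $w^*$ for $w$ read backwards, put
$F^*=\sum F_w^*w^*$, and call $F$ \df{hermitian} if $F^*=F$. The value of $F$
at a point $T$ of $\bS_n(\C^k)$, the set of $k$-tuples of hermitian
$n\times n$ matrices, is
\[
 F(T)=\sum_w F_w\otimes w(T).
\]
Evaluation respects sums, products and adjoints. The notation $M\succeq0$
means that $M$ is positive semidefinite.

Let $S$ be a set of variables. The \df{degree in $S$} of a word is the number
of its letters that belong to $S$. That of $F$ is the maximum over the words
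occurring in $F$, or $-\infty$ if $F=0$. We call $F$ \df{affine in $S$} if
this degree is at most one, and \df{linear in $S$} if every word occurring in
$F$ has degree exactly one in $S$.

\subsection{Partial convexity}
The variables are now divided into two classes, of $\mu$ variables each.
Classes of unequal size are covered by adding unused variables.

\subsubsection{$xy$-convexity}
Call the classes $x$ and $y$. An \df{$xy$-pencil} is a polynomial that is
affine in $x$ and affine in $y$. Thus only the words
\begin{equation}\label{e:words}
 1,\quad x_j,\quad y_k,\quad x_jy_k,\quad y_kx_j
\end{equation}
may occur in it. Tuples $X,Y\in\bS_n(\C^\mu)$ and an isometry
$V:\C^m\to\C^n$ form an \df{$xy$-pair} if
\begin{equation}\label{e:pair}
 V^*X_jY_kV=(V^*X_jV)(V^*Y_kV),\qquad 1\le j,k\le\mu.
\end{equation}
Taking adjoints shows that this condition is symmetric in $X$ and $Y$.
Following \cite{JKMMP19}, a hermitian $d\times d$ polynomial $p(x,y)$ is
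\df{$xy$-convex} if, for every $xy$-pair,
\begin{equation}\label{e:jensen}
 p(V^*XV,V^*YV)\preceq (I_d\otimes V)^*\,p(X,Y)\,(I_d\otimes V).
\end{equation}
The first theorem is \cite[Theorem~1.1]{BHM}. The case $d=\mu=1$ is due to
Jury, Klep, Mancuso, McCullough and Pascoe \cite{JKMMP22}.

\begin{theorem}\label{t:xy}
A hermitian $d\times d$ polynomial $p(x,y)$ is $xy$-convex if and only if
\begin{equation}\label{e:xy}
 p=\lambda+\Lambda^*\Lambda
\end{equation}
for a hermitian $d\times d$ $xy$-pencil $\lambda$ and an $N\times d$
$xy$-pencil $\Lambda$, for some $N$. In that case $-p$ is a Schur complement
of a hermitian $xy$-pencil, and $p(X,Y)\preceq0$ is equivalent to the BMI
\[
 \begin{pmatrix} I&\Lambda(X,Y)\\ \Lambda(X,Y)^*&-\lambda(X,Y)\end{pmatrix}
 \succeq0 .
\]
\end{theorem}

Theorem~\ref{t:xy} is proved in Section~\ref{s:xy}.

\subsubsection{$a^2$-convexity}
When one class consists of parameters, it is customary to call the classes
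$a$ and $x$. A hermitian polynomial $p(a,x)$ is \df{convex in $x$}, or
\df{$a^2$-convex}, if
\[
 p(A,tX+(1-t)X')\preceq t\,p(A,X)+(1-t)\,p(A,X')
\]
for all $n$, all $A,X,X'\in\bS_n(\C^\mu)$ and all $0<t<1$. The second theorem
is \cite[Theorem~1.2]{BHM}. For scalar coefficients it goes back to Helton
and McCullough \cite{HM} when there are no parameters, and to Hay, Helton,
Lim and McCullough \cite[Theorem~1.5]{HHLM} in general. See \cite{DHM} for a
matrix-valued certificate of the same shape under hypotheses on level sets.

\begin{theorem}\label{t:ax}
A hermitian $d\times d$ polynomial $p(a,x)$ is convex in $x$ if and only if
\begin{equation}\label{e:ax}
 p=L+\Lambda^*\Lambda,
\end{equation}
where $L$ is hermitian and affine in $x$, and $\Lambda$ is an $N\times d$
polynomial, for some $N$, that is linear in $x$. In that case $p$ has degree
at most two in $x$, and $p(A,X)\preceq0$ is equivalent to the following LMI
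in $X$:
\[
 \begin{pmatrix} I&\Lambda(A,X)\\ \Lambda(A,X)^*&-L(A,X)\end{pmatrix}
 \succeq0 .
\]
\end{theorem}

Theorem~\ref{t:ax} is proved in Section~\ref{s:ax}. The two kinds of convexity
are connected by the next result, \cite[Proposition~1.3]{BHM}, whose proof is
in Section~\ref{s:xy}.

\begin{proposition}\label{p:equiv}
For a hermitian $d\times d$ polynomial $p(x,y)$, the following are equivalent:
\begin{enumerate}[(i)]
\item\label{i:1} $p$ is $xy$-convex;
\item\label{i:2} $p$ is convex in $x$ and convex in $y$;
\item\label{i:3} $p$ admits a representation \eqref{e:xy}.
\end{enumerate}
\end{proposition}

\begin{remark}
The proof in \cite{BHM} imports the degree bound from \cite{JKMMP22}. It then
restates convexity in terms of dilations, develops the border vector--middle
matrix representation, and shows that the middle matrix is positive by means
of faithfulness and linear independence lemmas. It also quotes the
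factorization theorem of \cite{M} and a matrix completion theorem.

Of these steps, only factorization is needed here, and it is proved in full
by a short argument (Proposition~\ref{p:factor}). It is applied once, to the
second difference of $p$. Looking at a single word then gives the degree
bound and the certificate \eqref{e:ax} together. Each of our steps has an
antecedent, credited where the step is taken. The contribution is to shorten
these steps and to show that they suffice for the full theorems.
\end{remark}

\section{Matrix-valued polynomials that are convex in $x$}\label{s:ax}

Subsection~\ref{s:squares} records that the leading terms of a hermitian
square cannot cancel. Positive polynomials are factored in
Subsection~\ref{s:factor}, and Theorem~\ref{t:ax} is deduced in
Subsection~\ref{s:proof}.

\subsection{Hermitian squares}\label{s:squares}

\begin{lemma}\label{l:degree}
If $F\ne0$, then $F^*F\ne0$, and the degree of $F^*F$ in any set $S$ of
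variables is twice that of $F$.
\end{lemma}

\begin{proof}
The degree is clearly at most doubled. Among the words of largest degree in
$S$ that occur in $F$, let $w$ be a longest. Suppose $w^*w=u^*v$, where $u$
and $v$ occur in $F$. Comparing degrees in $S$, and then lengths, shows that
$u$ and $v$ have the same length as $w$, so $u=v=w$. Hence the coefficient of
$w^*w$ in $F^*F$ is $F_w^*F_w\ne0$.
\end{proof}

\subsection{Positive polynomials}\label{s:factor}
The next result is due to Helton \cite{H} and McCullough \cite{M}; see also
\cite{HKM12,JKM} for matrix and operator coefficients. The method,
separation followed by a truncated GNS construction, is the one in
McCullough and Putinar \cite{MP}. We vary it by separating a compact set of
squares from the ray through $q$. This yields a strictly positive functional
at once, and there is no need to prove that the cone of squares is closed.

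\begin{proposition}\label{p:factor}
If $q(\chi)$ is a hermitian $d\times d$ polynomial and $q(T)\succeq0$ for all
$n$ and all $T\in\bS_n(\C^k)$, then $q=F^*F$ for some $N\times d$ polynomial
$F$.
\end{proposition}

\begin{proof}
We may assume $q\ne0$. Let $m$ be its total degree, and let $E$ be the
finite-dimensional space of $1\times d$ polynomials of degree at most $m$,
with any norm. In the real vector space of hermitian $d\times d$ polynomials
of degree at most $2m+1$, consider the compact convex set
\[
 K=\operatorname{conv}\{f^*f: f\in E,\ \|f\|=1\}.
\]
An element $\sum t_if_i^*f_i$ of $K$ equals $F^*F$, where $F\ne0$ has rows
$\sqrt{t_i}\,f_i$. In particular $0\notin K$, by Lemma~\ref{l:degree}. It is
therefore enough to show that $K$ meets the closed ray $\{tq:t\ge0\}$.

If it does not, there is a real linear functional $\varphi$ with
$\varphi(tq)<\varphi(r)$ for all $t\ge0$ and $r\in K$. Taking $t=0$, and then
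letting $t\to\infty$, gives
\[
 \varphi(f^*f)>0\quad(0\ne f\in E),\qquad \varphi(q)\le0.
\]
Extend $\varphi$ complex linearly to all $d\times d$ polynomials of degree at
most $2m+1$, so that $\varphi(r^*)=\overline{\varphi(r)}$. The formulas
\[
 \langle f,g\rangle=\varphi(g^*f),\qquad
 \langle T_jf,g\rangle=\varphi(g^*\chi_jf)
\]
define an inner product on $E$ and self-adjoint operators $T_1,\dots,T_k$ on
$E$. If $f$ has degree less than $m$, then $\chi_jf\in E$, and so
$T_jf=\chi_jf$. Consequently $w(T)c=cw$ for each constant row $c\in E$ and
each word $w$ of length at most $m$.

Let $e_1,\dots,e_d$ be the standard basis of $\C^d$, and put
$\xi=\sum_j e_j\otimes e_j^*\in\C^d\otimes E$. Then
\begin{equation}\label{e:rows}
 q(T)\xi=\sum_{w,j}q_we_j\otimes e_j^*w=\sum_i e_i\otimes e_i^*q,
\end{equation}
and hence
\[
 \langle q(T)\xi,\xi\rangle=\sum_i\varphi(e_ie_i^*q)=\varphi(q)\le0.
\]
Since $q(T)\succeq0$, it follows that $q(T)\xi=0$. By \eqref{e:rows}, every
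row $e_i^*q$ of $q$ is zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:ax}}\label{s:proof}
For scalar polynomials without parameters, it is known that the degree bound
of \cite{HM} can be obtained by writing the Hessian as a sum of squares and
inspecting its words; see the surveys \cite{HKM11,HKM13}. We adapt that idea.

\begin{proof}[Proof of Theorem~\ref{t:ax}]
Suppose $p$ is convex in $x$, and let $\nu$ be its degree in $x$. If
$\nu\le1$, take $L=p$ and $\Lambda=0$. Assume then that $\nu\ge2$. With new
variables $h=(h_1,\dots,h_\mu)$, form the hermitian polynomial
\[
 \Delta(a,x,h)=\tfrac12\big(p(a,x+h)+p(a,x-h)\big)-p(a,x).
\]
Given a word $w$ and a set $J$ of positions at which $w$ has $x$-letters, let
$w_J$ be the result of changing $x_j$ to $h_j$ at those positions. Expanding,
\begin{equation}\label{e:delta}
 \Delta=\sum_w\ \sum_{|J|=2,4,\dots}p_w\,w_J .
\end{equation}
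There is no cancellation in this sum, because $w_J$ determines $w$ and $J$.
Thus $\Delta$ has degree $\nu$ in $(x,h)$, and $\Delta(a,x,0)=0$.

By convexity, all values of $\Delta$ are positive semidefinite, so
$\Delta=F^*F$ by Proposition~\ref{p:factor}. Lemma~\ref{l:degree}, applied to
$F(a,x,0)$ and to $F$, shows that $F(a,x,0)=0$ and that $F$ has degree $\nu/2$
in $(x,h)$. In other words:
\begin{enumerate}
\item[$(*)$] \emph{every word occurring in $F$ contains an $h$-letter and has
degree at most $\nu/2$ in $(x,h)$.}
\end{enumerate}

Choose a word $w$ of degree $\nu$ in $x$ that occurs in $p$, and let $J$ mark
its first two $x$-letters. Then $w_J$ occurs in $F^*F$, so $w_J=u^*v$ with
$u$ and $v$ occurring in $F$. By $(*)$, the first of the two $h$-letters of
$w_J$ lies in $u^*$ and the second lies in $v$. Hence $v$ also contains the
$\nu-2$ letters from $x$ that come after the second. Therefore
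\[
 \nu-1\le\nu/2,\qquad\text{and so}\qquad\nu=2 .
\]

Now $(*)$ says that $F=\Lambda(a,h)$, with $\Lambda$ linear in $h$. Also,
\eqref{e:delta} says that $\Delta=q(a,h)$, where $q(a,x)$ is the part of $p$
of degree two in $x$. Thus $q=\Lambda^*\Lambda$, and \eqref{e:ax} holds with
$L=p-q$.

Conversely, if \eqref{e:ax} holds, then the right side of the inequality
defining convexity in $x$ exceeds the left side by
\[
 t(1-t)\,\Lambda(A,X-X')^*\Lambda(A,X-X')\succeq0 .
\]
The LMI in the statement is equivalent to $p(A,X)\preceq0$ because the Schur
complement of its identity block is $-p(A,X)$.
\end{proof}

\section{Matrix-valued polynomials that are $xy$-convex}\label{s:xy}

We now prove Proposition~\ref{p:equiv}, and with it Theorem~\ref{t:xy}. The
plan is to apply Theorem~\ref{t:ax} in $x$ and in $y$, and to align the two
factors by a unitary matrix. This use of equal Gram matrices comes from the
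scalar case, \cite[Section~4]{HHLM}. The other two implications are routine,
and are argued as in \cite[Lemma~4.3]{JKMMP22} and \cite{BHM}.

\begin{proof}[Proof of Proposition~\ref{p:equiv}]
\ref{i:1}$\Rightarrow$\ref{i:2}. Given $X,X',Y\in\bS_n(\C^\mu)$ and $0<t<1$,
put
\[
 \widehat X=X\oplus X',\qquad \widehat Y=Y\oplus Y,\qquad
 V=\begin{pmatrix}\sqrt t\,I_n\\ \sqrt{1-t}\,I_n\end{pmatrix}.
\]
Since $\widehat Y_kV=VY_k$, these form an $xy$-pair. For this pair,
\eqref{e:jensen} reads
\[
 p(tX+(1-t)X',Y)\preceq t\,p(X,Y)+(1-t)\,p(X',Y).
\]
So $p$ is convex in $x$ and, by symmetry, in $y$.

\smallskip
\ref{i:2}$\Rightarrow$\ref{i:3}. By Theorem~\ref{t:ax}, $p$ has degree at most
two in $x$ and in $y$. Its part of degree two in $x$ is $F^*F$, with $F$
linear in $x$, and its part of degree two in $y$ is $G^*G$, with $G$ linear
in $y$. After appending zero rows, $F$ and $G$ have the same size $N\times d$.
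As $F^*F$ has degree at most two in $y$, Lemma~\ref{l:degree} shows that $F$
is affine in $y$. Likewise $G$ is affine in $x$. So, with $\cU$ denoting the
set of all words $x_jy_k$ and $y_kx_j$,
\[
 F=f(x)+\sum_{u\in\cU}F_uu,\qquad G=g(y)+\sum_{u\in\cU}G_uu,
\]
where $f$ is linear in $x$ and $g$ is linear in $y$.

For $u,v\in\cU$, the word $u^*v$ has degree two in both $x$ and $y$. Its
coefficient in $p$ can therefore be computed from either $F^*F$ or $G^*G$.
It has length four, while the words of $F$ and $G$ have length at most two, so
\[
 F_u^*F_v=p_{u^*v}=G_u^*G_v .
\]
Thus the block rows $(F_u)_{u\in\cU}$ and $(G_u)_{u\in\cU}$ have the same Gram
matrix, and there is an $N\times N$ unitary $U$ with $UG_u=F_u$ for all
$u\in\cU$. Replacing $G$ by $UG$ does not change $G^*G$, so we may assume
$G_u=F_u$. Define the $xy$-pencil
\[
 \Lambda=F+g(y)=G+f(x).
\]
By the first expression, the part of $\Lambda^*\Lambda$ of degree two in $x$
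is $F^*F$. By the second, its part of degree two in $y$ is $G^*G$. Hence the
hermitian polynomial $\lambda=p-\Lambda^*\Lambda$ is affine in $x$ and in $y$,
which is \eqref{e:xy}.

\smallskip
\ref{i:3}$\Rightarrow$\ref{i:1}. Fix an $xy$-pair and write
$V_r=I_r\otimes V$. By \eqref{e:pair} and its adjoint, each word $w$ in
\eqref{e:words} satisfies $w(V^*XV,V^*YV)=V^*w(X,Y)V$. Applying this to
$\lambda$ and to $\Lambda$, the right side of \eqref{e:jensen} exceeds the
left side by
\[
 V_d^*\,\Lambda(X,Y)^*\,(I-V_NV_N^*)\,\Lambda(X,Y)\,V_d\succeq0 .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:xy}]
The first assertion is the equivalence of \ref{i:1} and \ref{i:3}. For the
second, $\left(\begin{smallmatrix}I&\Lambda\\ \Lambda^*&-\lambda
\end{smallmatrix}\right)$ is a hermitian $xy$-pencil in which the Schur
complement of the identity block is $-\lambda-\Lambda^*\Lambda=-p$.
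\end{proof}

\end{document}
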